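\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\mad}{\measuredangle}
\newcommand*{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\arsinh}{arsinh}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{5.2.1 Theorem}
\newtheorem*{thmB}{6.2.1 Theorem}
\numberwithin{equation}{subsection}

\title{Collision theorems for Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
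\maketitle

\begin{abstract}
We prove a relativistic version of the collision theorem of Burago, Ferleger and Kononenko. In Minkowski space of any dimension, $n$ point particles undergo fewer than $(8n\sqrt{\mu})^{n(n-1)/2}$ elastic collisions, where $\mu$ is the sum of the rest masses divided by the smallest one. The bound does not depend on the energy, and it holds locally in every strongly causal spacetime, with no assumption on the curvature. We also bound the number of reflections of a causal billiard trajectory among convex obstacles. This requires a condition on the corners, which we show to be necessary for smooth transversal walls.
\end{abstract}

\tableofcontents

\section{Introduction}
Since the introduction of Lorentzian length spaces in \cite{KS18}, much of the geometry of upper curvature bounds has been carried over to Lorentzian signature. There are now versions of Reshetnyak's gluing theorem \cite{BR24}, of his majorisation theorem \cite{BR25} and of the Cartan--Hadamard theorem \cite{EG25}. One of the best known applications of metric gluing is the collision theorem, which bounds the number of collisions in a semi-dispersing billiard or in a gas of hard balls. Beran and Rott \cite[Section 1.2]{BR24} asked for a Lorentzian analogue, with particle collisions in general relativity in mind. This paper provides one. \\

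The following works are closest to ours.
\begin{itemize}
\item \cite{BFK98} proves the Riemannian collision theorem by gluing copies of the billiard table along its walls, see also \cite[Theorem 2.6.1]{AKP19}. Finiteness for hard balls, without a uniform bound, is proved in \cite{Vas79,Ill89}.
\item \cite{FKM17} studies Newtonian point particles whose collisions are constrained only by the conservation laws. We use the relativistic form of this model.
\item \cite{Doo68} studies the maximal number of binary collisions of three relativistic point particles, and \cite{Art25} studies relativistic particles on a line.
\item \cite{Sta67} shows that only finitely many positive-$\alpha$ Landau surfaces enter a bounded part of the physical region. By \cite{CN65}, this is a statement about multiple scattering of point particles in Minkowski space at bounded energy. Unlike ours, it allows inelastic processes.
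\item \cite{BI26} proves local finiteness of reflections for semi-dispersing billiards in normed spaces. These are called Minkowski billiards, but the norm is positive definite.
\end{itemize}

\subsection{Motivation and summary}
The relativistic problem has two difficulties which the classical one lacks. The first is the energy. Newtonian velocities can be rescaled, whereas relativistic velocities range over a hyperbolic space, so a bound for each energy is much weaker than a bound for all energies. The second is the curvature. Every Riemannian manifold locally has an upper curvature bound, and this is what makes gluing applicable. A vacuum spacetime has such a bound only where it is flat, cf.\ Remark \ref{vacuum}. So the gluing theorem cannot be applied to particles near a Schwarzschild black hole. \\

Our main result overcomes both difficulties. It concerns point particles which move along geodesics and may collide, in groups of any size, where their world lines meet. A collision preserves the rest masses and the total energy-momentum, and is otherwise arbitrary. The \emph{mass ratio} is $(m_1+\dots+m_n)/\min_i m_i$. We also allow all particles to be massless, and then define the mass ratio to be $n$.

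\begin{thmA}[Collision theorem for particles]
Let $(M,g)$ be a smooth strongly causal spacetime and let $n\geq2$, $\mu\geq2$. Every point of $M$ has a neighbourhood $U$ such that every collision history of $n$ particles with mass ratio at most $\mu$ has fewer than
\[
(8n\sqrt{\mu})^{n(n-1)/2}
\]
collisions in $U$. If $M$ is Minkowski space, or more generally a Hadamard spacetime, one can take $U=M$.
\end{thmA}

Hadamard spacetimes (Definition \ref{hadamard}) include the convex, globally hyperbolic spacetimes with curvature bounded above by $0$ in the sense used in \cite{BR24}. To our knowledge, no energy-independent bound was known for general $n$, even in Minkowski space. The dependence on $\mu$ cannot be removed, and the statement fails if massive and massless particles are mixed, cf.\ Example \ref{masses}. \\

Our second result is the analogue of the collision theorem for semi-dispersing billiards. The obstacles may move and deform, they need not be smooth, and they have to be convex only along causal geodesics. Light rays are included.

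\begin{thmB}[Collision theorem for billiards, short form]
Let $B_1,\dots,B_q$ be closed subsets of a smooth strongly causal spacetime which are semi-dispersing and form a timelike corner at $o$. There are a neighbourhood $U$ of $o$ and a constant $K$ such that every causal billiard trajectory in $U$ has fewer than $K^q$ reflections.
\end{thmB}

The corner condition is a quantitative relative of the non-timelike local isolation of \cite{BR24}. For smooth transversal timelike walls it is necessary, see Proposition \ref{necessary}. \\

The proof of the main theorem follows the plan of \cite{BFK98}: compare a trajectory having many collisions with one in which all particles pass through a single event. We replace the glued space by a maximisation problem, and show in Section 4 that a long list of collisions can be merged into one without loss of action. The reduction to two alternating collisions is modelled on the treatment of Reshetnyak's ``puff pastry'' in \cite{AKP19}. In Section 5 we show that merging the collisions of an actual history does lose action. In the Riemannian case this step comes from the curvature bound. Here it comes from a quantity, constructed in Section 3, which is conserved in collisions and controls all curvature errors uniformly up to the light cone. The billiard theorem is proved in Section 6 by a separate argument.

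\subsection{Outlook}
We leave the following questions open.
\begin{itemize}
\item Low regularity: Section 4 uses little more than the time separation and hyperbolic angles, but Section 5 uses spacelike geodesics. Does the main theorem hold in Lorentzian length spaces with an upper timelike curvature bound?
\item The optimal bound: we do not expect the exponent $n(n-1)/2$ to be sharp.
\item Back reaction: our particles are test particles. It would be interesting to treat colliding self-gravitating shells.
\end{itemize}

\section{Preliminaries}
Throughout, $(M,g)$ is a smooth strongly causal spacetime of dimension at least two and signature $(-,+,\dots,+)$. Its causal relations are $\ll$ and $\leq$, and its time separation is $\tau$. For vectors $v,w$ which are causal or zero we put
\[
\|v\|:=\sqrt{-g(v,v)},\qquad \Delta(v,w):=|g(v,w)|-\|v\|\|w\|.
\]
By the reverse Cauchy--Schwarz inequality $\Delta(v,w)\geq0$, with equality exactly if $v$ and $w$ are linearly dependent. The hyperbolic angle of two timelike vectors is given by $\Delta(v,w)=\|v\|\|w\|(\cosh\mad(v,w)-1)$. We write $a_+:=\max\{a,0\}$.

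\subsection{A brief introduction to convex neighbourhoods}
We use the following facts from \cite[Chapters 5 and 14]{ON83}. An open set $V$ is \emph{convex} if it is a normal neighbourhood of each of its points. Two points of $V$ are then joined by a unique geodesic in $V$, which depends smoothly on them. If they are joined by a causal curve in $V$, this geodesic is causal and is the longest such curve.

We call an open set $U$ \emph{simple} if it is causally convex, lies in a convex set $V$, and the causal diamonds $J(x,y)$ with $x,y\in U$ are compact. For $x\leq y$ in $U$ the connecting geodesic $[x,y]$ lies in $U$ and has length $\tau(x,y)$. On $U\times U$ the relation $\leq$ is closed, and $\tau$ is continuous, and smooth where it is positive. A causally convex open set with compact closure in $V$ is simple. Hence every point has arbitrarily small simple neighbourhoods.

\begin{defin}[Position field]
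For $x,z$ in a convex set $V$ let
\[
\xi_z(x):=-\exp_x^{-1}(z),\qquad F_z:=-\tfrac12 g(\xi_z,\xi_z),\qquad E_zv:=\nabla_v\xi_z-v .
\]
\end{defin}
In Minkowski space $\xi_z(x)=x-z$ and $E_z=0$. In general $\grad F_z=-\xi_z$ by the Gauss lemma. Thus $E_z$ is self-adjoint, and along a causal geodesic $\gamma$ with velocity $p$ we have
\begin{equation}\label{Fder}
(F_z\circ\gamma)'=-g(\xi_z,p),\qquad (F_z\circ\gamma)''=\|p\|^2-g(E_zp,p).
\end{equation}
In normal coordinates at $z$ we have $\xi_z=x^\alpha\partial_\alpha$. It follows that $E_z\xi_z=0$ and that $E_z$ vanishes to second order at $z$.

\begin{defin}[Hadamard spacetime]\label{hadamard}
We call $M$ a Hadamard spacetime if it is globally hyperbolic and convex, and $g(E_zp,p)\geq0$ for all $z\in M$ and all causal vectors $p$.
\end{defin}
Such an $M$ is itself simple. The Hessian comparison of \cite{AB08} says that $\operatorname{Hess}(-F_z)\geq g$ on a convex set whose spacelike sectional curvatures are $\leq0$ and whose timelike sectional curvatures are $\geq0$. So the last condition holds if the curvature is bounded above by $0$ in the sense of \cite{AB08}.

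\begin{rem}[Curvature bounds in vacuum]\label{vacuum}
Suppose $\dim M\geq3$ and the curvature is bounded above by some constant in the sense of \cite{AB08}. For null $u$, the form $w\mapsto g(R(w,u)u,w)$ on $u^\perp/\R u$ is then semidefinite. In vacuum it is also trace free, hence zero. This forces constant curvature, cf.\ \cite[Proposition 8.28]{ON83}, so $g$ is flat.
\end{rem}

\begin{rem}[On notation and conventions]\label{conventions}
For local statements we fix a point $o$, a convex neighbourhood $V$ of $o$, a compact neighbourhood $V_0\subseteq V$ of $o$ and a future-directed unit timelike field $T$. We write $|\cdot|$ for the norm of the Riemannian metric $g+2T^\flat\otimes T^\flat$. Constants denoted by $C$, or implicit in $O(\cdot)$ and $\asymp$, depend only on these data. They never depend on a momentum or a mass.

Splitting $v$ into a multiple of $\xi_z$ and a vector of norm $|v\wedge\xi_z|/|\xi_z|$, we obtain from the properties of $E_z$ that
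\begin{equation}\label{Eest}
|E_zv|\leq C|\xi_z|\,|v\wedge\xi_z|,\qquad |g(E_zv,v)|\leq C|v\wedge\xi_z|^2
\end{equation}
on $V_0$, for all $z\in V_0$.

A simple neighbourhood $U\subseteq V_0$ of $o$ is \emph{$\eps$-small} if $|\xi_z(x)|\leq\eps$ for all $x,z\in U$ and every causal curve in $U$ has Riemannian length at most $\eps$. Such neighbourhoods exist for every $\eps>0$, since a local time coordinate controls the length of causal curves. We always take $\eps$ small in terms of the fixed data. In particular, parallel transport along causal curves in $U$ changes $|\cdot|$ by a factor of at most $2$.
\end{rem}

\subsection{A brief introduction to elastic collisions}
Fix masses $m_1,\dots,m_n$ which are either all positive or all zero, with mass ratio at most $\mu$.

\begin{defin}[Collision history]
A collision history consists of future-directed causal broken geodesics $\gamma_i$ on compact intervals, one for each particle, a finite set $Z\subseteq M$ of collisions, and for each $z\in Z$ a set $S(z)$ of participants, with the following properties.
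\begin{itemize}
\item[(i)] If $i\in S(z)$, then $\gamma_i$ passes through $z$ at an interior parameter. Away from these parameters $\gamma_i$ is an affinely parametrised geodesic, and its momentum $p_i:=\gamma_i'$ satisfies $\|p_i\|=m_i$.
\item[(ii)] At each $z\in Z$ the incoming and outgoing momenta satisfy $\sum_{i\in S(z)}p_i^-=\sum_{i\in S(z)}p_i^+$.
\item[(iii)] At each $z\in Z$ the vectors $p_i^-$, $i\in S(z)$, are not all proportional.
\end{itemize}
\end{defin}
Condition (iii) says that particles which merely travel together do not collide. It also holds for the outgoing momenta, since $\|\sum p_i\|^2-(\sum m_i)^2=2\sum_{i<j}\Delta(p_i,p_j)$.

A \emph{letter} is a subset of $\{1,\dots,n\}$ with at least two elements, and a \emph{word} is a finite sequence of letters. The \emph{support} of a word is the union of its letters. A \emph{factor} is a block of consecutive letters.

\begin{defin}[Itinerary]
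Enumerate the collisions of a history as $z_1,\dots,z_N$ in such a way that $z_j\leq z_l$ implies $j\leq l$. The word $S(z_1)\dots S(z_N)$ is called an itinerary of the history. A word is realised in $U$ if it is an itinerary of a history of the particles in its support, with all world lines contained in $U$.
\end{defin}

\begin{rem}[Subhistories]\label{sub}
By shortening or discarding world lines we see the following. If $U$ is open and causally convex, the collisions of any history which lie in $U$ give a word realised in $U$. Every factor of a realised word is realised. If each letter of a realised word lies in one of two disjoint sets, then the letters lying in either set form a realised word.
\end{rem}

\section{Estimates up to the light cone}
In the rest frame of a fast particle the curvature tensor can be arbitrarily large. In this section we compare $M$ with flat space in a way that does not degenerate at high energy.

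\subsection{A conserved quantity}
We use the familiar device of viewing a massive particle as a massless one in one more dimension. Let $\xi\in T_xM$ be arbitrary and let $p\in T_xM$ be future-directed causal. Put
\[
m:=\|p\|,\qquad e:=-g(p,T),\qquad t:=-g(\xi,T),\qquad \sigma:=\sgn(t)\sqrt{(-g(\xi,\xi))_+},
\]
and consider $P:=(p,m)$ and $\Xi:=(\xi,\sigma)$ in the Euclidean space $T_xM\oplus\R$. Note that $m\leq e\leq|p|\leq|P|=\sqrt2\,e$.

\begin{defin}[Deviation]
The deviation of $p$ from $\xi$ is
\[
\Psi(\xi,p):=e\,\Big|\Xi-\frac te P\Big|^2 .
\]
\end{defin}
For $\xi=\xi_z(x)$ it measures by how much a particle at $x$ with momentum $p$ misses the event $z$.

\begin{lem}[Properties of the deviation]\label{psi}
\leavevmode
\begin{itemize}
\item[(i)] For fixed $\xi$, the sum of $\Psi(\xi,p_i)$ over the participants of a collision is the same before and after the collision.
\item[(ii)] If $\xi$ is causal or zero, then $\Psi(\xi,p)=2|t|\,\Delta(\xi,p)$.
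\item[(iii)] $e\dist(\Xi,\R P)^2\leq\Psi(\xi,p)\leq 9e\dist(\Xi,\R P)^2$ and $|\xi\wedge p|^2\leq2e\,\Psi(\xi,p)$.
\end{itemize}
In particular, any two causal vectors $v,w$ satisfy
\begin{equation}\label{wedge}
|v\wedge w|^2\leq4|v||w|\,\Delta(v,w).
\end{equation}
\end{lem}
\begin{proof}
(i) Since $|P|^2=2e^2$, we have $\Psi=e|\Xi|^2-2t\langle\Xi,P\rangle+2t^2e$. This is linear in $P$, and $\sum P_i$ is conserved.

(ii) Here $|\Xi|^2=2t^2$ and $\langle\Xi,P\rangle=g(\xi,p)+2te+\sigma m$. Hence $\Psi=-2t(g(\xi,p)+\sigma m)=2|t|\Delta(\xi,p)$.

(iii) The vector $\Xi-\frac teP$ is the image of $\Xi$ under the projection along $\R P$ onto $T^\perp\oplus\R$. This projection has norm at most $1+|P|/e\leq3$, which gives the first claim. Moreover $|\xi\wedge p|^2=|p|^2\dist(\xi,\R p)^2\leq2e^2\dist(\Xi,\R P)^2$.

Finally, (ii) and (iii) give (\ref{wedge}), because $|t|\leq|\xi|$ and $e\leq|p|$.
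\end{proof}

\subsection{Comparison with flat space}
\begin{lem}[Position along a geodesic]\label{flat}
Let $U$ be $\eps$-small, let $z\in U$ and let $\gamma:[0,\ell]\to U$ be a causal geodesic of either time orientation, with velocity $p$. Identify the tangent spaces along $\gamma$ with $T_{\gamma(0)}M$ by parallel transport. Put $\xi(\lambda):=\xi_z(\gamma(\lambda))$, $\bar\xi(\lambda):=\xi(0)+\lambda p$ and $d:=\dist(\xi(0),\R p)$. Then
\[
|\xi-\bar\xi|\leq C\eps^2d,\qquad |g(\xi,\xi)-g(\bar\xi,\bar\xi)|\leq C\ell^2|p|^2d^2\leq C\eps^2d^2 .
\]
\end{lem}
\begin{proof}
We have $\ell|p|\leq2\eps$ and $(\xi-\bar\xi)'=E_zp$. By (\ref{Eest}), $|E_zp|\leq C\eps|p|(d+|\xi-\bar\xi|)$, so Gronwall's inequality gives the first estimate. In particular $|p\wedge\xi|\leq C|p|d$. By (\ref{Fder}), the function $g(\xi,\xi)-g(\bar\xi,\bar\xi)$ and its derivative vanish at $0$. Its second derivative is $2g(E_zp,p)=O(|p|^2d^2)$.
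\end{proof}

For $x_1\ll x_2\ll x_3$ in a simple set, let $\omega_j$ be the hyperbolic angle at $x_j$ of the geodesic triangle with these vertices. In the Minkowski plane $\omega_1+\omega_3=\omega_2$. The next lemma has a relative error which is uniform over all shapes of triangles.

\begin{lem}[Angle sum]\label{angles}
In an $\eps$-small neighbourhood, $\omega_1+\omega_3\leq(1+C\eps^2)\,\omega_2$. In a Hadamard spacetime, $\omega_1+\omega_3\leq\omega_2$.
\end{lem}
\begin{proof}
Let $\bar\omega_j$ be the angles of a triangle in the Minkowski plane with the same side lengths. Fix $j$ and write the other two vertices as $y=\exp_{x_j}v$ and $z=\exp_{x_j}w$. The squared length of the side opposite $x_j$ is $2F_z(y)$. Hence
\begin{align*}
2F_z(y)&=\|v\|^2+\|w\|^2\pm2\|v\|\|w\|\cosh\bar\omega_j,\\
-g(v-w,v-w)&=\|v\|^2+\|w\|^2\pm2\|v\|\|w\|\cosh\omega_j,
\end{align*}
with the plus sign exactly for $j=2$. Consider the geodesic $\lambda\mapsto\exp_{x_j}(\lambda v)$ on $[0,1]$, for which $\xi(0)=-w$ and $\bar\xi(1)=v-w$.

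In a Hadamard spacetime, (\ref{Fder}) gives $2F_z(y)\leq-g(v-w,v-w)$. Thus $\omega_1+\omega_3\leq\bar\omega_1+\bar\omega_3=\bar\omega_2\leq\omega_2$.

In an $\eps$-small neighbourhood, Lemma \ref{flat} and (\ref{wedge}) show that the two left hand sides differ by at most $C|v\wedge w|^2\leq C\eps^2\Delta(v,w)$. Therefore
\[
|\cosh\bar\omega_j-\cosh\omega_j|\leq C\eps^2(\cosh\omega_j-1),
\]
which means $\sinh(\bar\omega_j/2)=(1+O(\eps^2))\sinh(\omega_j/2)$. Since $\arsinh(\kappa s)\leq\kappa\arsinh s$ for $\kappa\geq1$ and $s\geq0$, we get $\bar\omega_j=(1+O(\eps^2))\omega_j$, and the claim follows.
\end{proof}

The deviation is not conserved in free flight. However, it can decrease only by a bounded factor as one moves away from $z$ in time.

\begin{lem}[Deviation in free flight]\label{flight}
There is a constant $C_1\geq1$ with the following property. Let $U$ be $\eps$-small, let $z\in U$ and let $\gamma:[0,\ell]\to U$ be a future-directed causal geodesic with velocity $p$. Write $t(\lambda)$ and $\Psi(\lambda)$ for the values of $-g(\xi_z,T)$ and $\Psi(\xi_z,p)$ at $\gamma(\lambda)$. Then $t$ is increasing, and
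\[
\Psi(0)\leq C_1\Psi(\ell)\ \text{ if } t(0)\geq0,\qquad \Psi(\ell)\leq C_1\Psi(0)\ \text{ if } t(\ell)\leq0 .
\]
\end{lem}
\begin{proof}
We have $t'=e-g(E_zp,T)-g(\xi_z,\nabla_pT)\geq(1-C\eps)e>0$. Replacing $(T,p)$ by $(-T,-p)$ does not change $\Psi$, so it suffices to treat the case $t(0)\geq0$.

We use the notation of Lemma \ref{flat}. Write $\xi(0)=a_0p+b$ with $b\perp T$. Then $a_0=t(0)/e(0)\geq0$, and $|b|\leq3d$ as in the proof of Lemma \ref{psi}(iii). Put $a:=a_0+\lambda$ and $\beta:=g(p,b)$. Lemma \ref{flat} gives
\[
\xi=ap+O(d),\qquad -g(\xi,\xi)=a^2m^2-2\beta a+O(d^2).
\]
Since $t\geq0$ and $|\sqrt{r_+}-\sqrt{s_+}|\leq\sqrt{|r-s|}$, it follows that
\[
\Xi-aP=(0,\pm\varphi(a))+O(d),\qquad\text{where}\quad\varphi(a):=\Big|\sqrt{(a^2m^2-2\beta a)_+}-am\Big| .
\]
Let $D:=\dist(\Xi,\R P)$. The vector $(0,1)$ has distance $|p|/|P|\geq1/\sqrt2$ from $\R P$, so $\varphi/\sqrt2-Cd\leq D\leq\varphi+Cd$. Also $D\geq\dist(\xi,\R p)\geq d/2$. Hence $D\asymp d+\varphi$, and Lemma \ref{psi}(iii) yields
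\[
\Psi(\lambda)\asymp|p|\,\big(d+\varphi(a_0+\lambda)\big)^2 .
\]
It remains to check that $\varphi(a)\leq2\varphi(a')$ for $0\leq a\leq a'$. If $\beta<0$, then $\varphi(a)=2|\beta|/(\sqrt{m^2+2|\beta|/a}+m)$ is increasing. If $\beta=0$, or if $\beta>0$ and $m=0$, then $\varphi=0$. If $\beta>0$ and $m>0$, then $\varphi(a)=am$ for $am\leq2\beta/m$, and $\beta/m\leq\varphi(a)\leq2\beta/m$ otherwise. So in this case $\varphi(a)$ lies between the nondecreasing function $\min\{am,\beta/m\}$ and twice that function.
\end{proof}

\section{Merging collisions}
In this section $U$ is a simple set in which all timelike triangles satisfy
\begin{equation}\label{anglehyp}
\omega_1+\omega_3\leq\Big(1+\frac1{2\mu}\Big)\omega_2 .
\end{equation}
By Lemma \ref{angles}, this holds for Hadamard spacetimes, and for $\eps$-small neighbourhoods if $\eps$ is small in terms of $\mu$.

\subsection{The action of a word}
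The following definition is a many-particle version of the chains which define the quotient time separation in \cite{BR24}. Its Newtonian counterpart is the generating family of \cite{FKM17}.

\begin{defin}[Configurations and action]
Let $w=S_1\dots S_N$ be a word and let $x,y\in U^n$. A configuration for $(w,x,y)$ is a tuple $(z_1,\dots,z_N)\in U^N$ such that for every particle $i$ we have a causal chain
\[
x_i\leq z_{j_1}\leq\dots\leq z_{j_r}\leq y_i,
\]
where $j_1<\dots<j_r$ are the indices $j$ with $i\in S_j$. Its action is $\sum_im_i\ell_i$, where $\ell_i$ is the sum of the time separations of consecutive points in the chain of $i$. We denote the largest action by $\cA_w(x,y)$, and set $\cA_w(x,y)=-\infty$ if there is no configuration. We write $w\preceq w'$ if $\cA_w\leq\cA_{w'}$ on $U^n\times U^n$.
\end{defin}
The maximum is attained, because the configurations form a compact set and $\tau$ is continuous. The points of a configuration may coincide.

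\begin{lem}[Elementary rules]\label{rules}
\leavevmode
\begin{itemize}
\item[(i)] If $w'$ arises from $w$ by deleting letters or replacing letters by smaller ones, then $w\preceq w'$.
\item[(ii)] If $w\preceq w'$, then $uwv\preceq uw'v$ for all words $u,v$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is the reverse triangle inequality. For (ii), take a configuration for $uwv$. Let $x_i'$ be the last point of the chain of $i$ before $w$, and let $y_i'$ be the first one after $w$. The points belonging to $w$ form a configuration for $(w,x',y')$. Replace them by a maximising configuration for $(w',x',y')$.
\end{proof}

\subsection{The merging lemma}
Put $k:=\lceil\pi\sqrt\mu\,\rceil+5$. Since $\mu\geq2$, we have $10\leq k\leq8\sqrt\mu$.

\begin{lem}[Merging lemma]\label{merge}
Let $A$ and $B$ be letters with $A\cap B\neq\emptyset$. The alternating word $w=ABAB\dots$ of length $k$ satisfies $w\preceq A\cup B$, where the right hand side is a word with one letter.
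\end{lem}
\begin{proof}
By Lemma \ref{rules}(i) we may assume that neither letter contains the other. Fix $x,y$ with $\cA_w(x,y)>-\infty$ and a maximising configuration. Since $A\cap B\neq\emptyset$, it satisfies $z_1\leq z_2\leq\dots\leq z_k$. In particular $x_i\leq z_2\leq y_i$ for all $i\in A\cup B$. This settles the massless case, where all actions vanish. So let the masses be positive.

It suffices to find a maximising configuration with $z_j=z_{j+1}$ for some $j$. Indeed, the chains of all particles in $A\cup B$ then contain this point, and deleting the other $z_l$ does not decrease the action. Suppose therefore that $z_j\neq z_{j+1}$ for all $j$.

Let $3\leq j\leq k-2$. If the other points are kept fixed, the only constraint on $z_j$ is $z_{j-1}\leq z_j\leq z_{j+1}$. The part of the action which involves $z_j$ is
\begin{equation}\label{localaction}
c\,\big(\tau(z_{j-1},z_j)+\tau(z_j,z_{j+1})\big)+a_j\big(\tau(z_{j-2},z_j)+\tau(z_j,z_{j+2})\big).
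\end{equation}
Here $c$ is the total mass of $A\cap B$, and $a_j$ is that of $A\setminus B$ for odd $j$ and that of $B\setminus A$ for even $j$. We call $[z_{j-1},z_j]$ and $[z_j,z_{j+1}]$ the short sides at $z_j$, and the other two segments in (\ref{localaction}) the long sides. \\

\underline{Null sides}: Let $v_-$ and $v_+$ be future-directed tangent vectors at $z_j$ of the incoming and the outgoing short side. Suppose that they are linearly independent and that at least one is null. Choose $X$ with $g(v_-,X)<0<g(v_+,X)$ and move $z_j$ to $\exp_{z_j}(sX)$ for small $s>0$. Since $\grad F_z=-\xi_z$, the squared lengths of both short sides have positive derivative at $s=0$. So we still have a configuration, and a null short side acquires a length of order $\sqrt s$. The positive terms in (\ref{localaction}) change by $O(s)$, and the vanishing ones cannot decrease. This contradicts maximality.

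Hence the short sides at $z_j$ are either both timelike or form one unbroken null geodesic. Neighbouring points share a short side, so the same alternative holds for all $3\leq j\leq k-2$. In the null case, $z_2,\dots,z_6$ lie on one geodesic. We now show that this is also true in the timelike case. \\

\underline{Timelike sides}: The long sides are now timelike as well, so (\ref{localaction}) is smooth near $z_j$. Let $q^\pm$ be the future-directed tangent vectors of the short sides at $z_j$ with $\|q^\pm\|=c$, and let $r^\pm$ be those of the long sides with $\|r^\pm\|=a_j$. The vanishing of the first variation reads
\[
q^-+r^-=q^++r^+=:Q .
\]
Consequently the angles $\rho_j:=\mad(q^\pm,r^\pm)$, $\alpha:=\mad(q^\pm,Q)$ and $\beta:=\mad(r^\pm,Q)$ do not depend on the sign. They satisfy $\alpha+\beta=\rho_j$ and $c\sinh\alpha=a_j\sinh\beta$. With $\kappa:=\max\{1,a_j/c\}$ we get $\sinh\alpha\leq\kappa\sinh\beta\leq\sinh(\kappa\beta)$, so $\alpha\leq\kappa\beta$. Since $1+\kappa\leq\mu$, the triangle inequality for hyperbolic angles gives
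\[
\mad(q^-,q^+)\leq2\alpha\leq2\Big(1-\frac1\mu\Big)\rho_j .
\]
For $4\leq j\leq k-3$, the triangle $z_{j-1}\ll z_j\ll z_{j+1}$ has the angles $\rho_{j-1}$, $\mad(q^-,q^+)$ and $\rho_{j+1}$. Thus (\ref{anglehyp}) yields
\begin{equation}\label{sturm}
\rho_{j-1}+\rho_{j+1}\leq\Big(2-\frac1\mu\Big)\rho_j,\qquad 4\leq j\leq k-3 .
\end{equation}
Put $\theta:=\pi/(k-5)$ and $s_j:=\sin((j-3)\theta)$. Then $s_3=s_{k-2}=0$, the values in between are positive, and $s_{j-1}+s_{j+1}=2s_j\cos\theta$. Multiplying (\ref{sturm}) by $s_j$ and summing, we obtain
\[
2\cos\theta\sum_{j=4}^{k-3}s_j\rho_j\leq\Big(2-\frac1\mu\Big)\sum_{j=4}^{k-3}s_j\rho_j .
\]
But $2\cos\theta>2-\theta^2\geq2-1/\mu$. So the sum vanishes, and $\rho_4=0$. All four sides at $z_4$ are then tangent to $Q$, and $z_2,\dots,z_6$ lie on one geodesic. \\

In both cases we can replace $z_4$ by $z_3$ without changing (\ref{localaction}). This gives the required maximising configuration.
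\end{proof}

We say that a word \emph{connects} $S$ if its letters are subsets of $S$ and the graph on $S$ in which two particles are adjacent when they lie in a common letter is connected.

\begin{cor}[Merging many particles]\label{many}
Let $S$ be a letter with $s$ elements. If $w$ is a concatenation of $(sk)^{s-2}$ words each of which connects $S$, then $w\preceq S$.
\end{cor}
\begin{proof}
Choose a spanning tree in the graph of each of these words. By Cayley's formula there are $s^{s-2}$ trees on $S$, so some tree is chosen for at least $k^{s-2}$ words. Call these words good. Enumerate the edges $f_1,\dots,f_{s-1}$ of this tree so that $f_{j+1}$ meets $A_j:=f_1\cup\dots\cup f_j$. By Lemma \ref{rules}(i), each good word is $\preceq f_j$ for every $j$.

We claim that a concatenation of $k^{j-1}$ good words is $\preceq A_j$. This is clear for $j=1$. If it holds for some $j\leq s-2$, cut a concatenation of $k^j$ good words into $k$ parts of $k^{j-1}$ good words each. Every part is both $\preceq A_j$ and $\preceq f_{j+1}$. By Lemma \ref{rules}(ii) the whole is $\preceq A_jf_{j+1}A_jf_{j+1}\dots$, and this is $\preceq A_{j+1}$ by Lemma \ref{merge}. Now take $j=s-1$ and delete the unused words from $w$.
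\end{proof}

\section{The collision theorem}
\subsection{Rigidity of collision histories}
We show that the collisions of an actual history cannot be merged.

\begin{prop}[Rigidity]\label{rigid}
Let $N_0\geq1$. Let $U$ be a Hadamard spacetime, or an $\eps$-small neighbourhood with $\eps$ sufficiently small in terms of $n$ and $N_0$. Let $w$ be a word of length $1\leq N\leq N_0$ with support $S$ which is realised in $U$. If $w\preceq S$, then $N=1$.
\end{prop}
\begin{proof}
Consider a history realising $w$, with collisions $z_1,\dots,z_N$. For $i\in S$ let $x_i$ and $y_i$ be the endpoints of $\gamma_i$, and for $i\notin S$ choose any $x_i=y_i\in U$. The collisions form a configuration for $(w,x,y)$ with action $\cA=\sum_{i\in S}\int m_i^2\,d\lambda$. Since $w\preceq S$, there is $z\in U$ with $x_i\leq z\leq y_i$ for all $i\in S$ and
\[
\cA^*:=\sum_{i\in S}m_i\big(\tau(x_i,z)+\tau(z,y_i)\big)\geq\cA .
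\]
Write $\xi=\xi_z$ and integrate the second equation of (\ref{Fder}) along all world lines. By conservation of momentum the boundary terms cancel at each collision, so
\[
\sum_{i\in S}\Big(g(\xi,p_i)|_{x_i}-g(\xi,p_i)|_{y_i}\Big)=\cA-\mathcal R,\qquad\mathcal R:=\sum_{i\in S}\int g(E_zp_i,p_i)\,d\lambda .
\]
The vector $\xi$ is past-directed causal or zero at $x_i$, with $\|\xi\|=\tau(x_i,z)$. It is future-directed causal or zero at $y_i$, with $\|\xi\|=\tau(z,y_i)$. Hence the left hand side equals $\cA^*+\mathcal G$, where
\[
\mathcal G:=\sum_{i\in S}\Big(\Delta(\xi,p_i)|_{x_i}+\Delta(\xi,p_i)|_{y_i}\Big).
\]
As $\cA^*\geq\cA$, we conclude that
\begin{equation}\label{GR}
0\leq\mathcal G\leq-\mathcal R .
\end{equation}

We claim that $\mathcal G=0$. In a Hadamard spacetime this is clear, since $\mathcal R\geq0$. So let $U$ be $\eps$-small, and consider $\Psi=\Psi(\xi,p_i)$ and $t=-g(\xi,T)$ along the world lines. At every endpoint we have $\Psi\leq2\eps\mathcal G$ by Lemma \ref{psi}(ii).

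Start at any point of a world line with $t\geq0$ and move to the future. At each collision continue along the participant with the largest outgoing value of $\Psi$. After at most $N$ collisions we arrive at some $y_i$. By Lemma \ref{flight}, $t$ stays nonnegative, and the value of $\Psi$ at the start of each free flight is at most $C_1$ times its value at the end. By Lemma \ref{psi}(i) and $\Psi\geq0$, the incoming value at each collision is at most $n$ times the chosen outgoing value. Therefore
\[
\Psi\leq2\eps(nC_1)^{N+1}\mathcal G
\]
at the starting point. For points with $t\leq0$ we move to the past and get the same bound. Now (\ref{Eest}) and Lemma \ref{psi}(iii) give
\[
|\mathcal R|\leq C\sum_{i\in S}\int|p_i|\,\Psi\,d\lambda\leq Cn\eps^2(nC_1)^{N_0+1}\mathcal G .
\]
For small $\eps$ this is at most $\mathcal G/2$, and (\ref{GR}) proves the claim. \\

Thus $\xi$ is a multiple of $p_i$ at each endpoint. Let $i$ take part in the first collision $z_1$. Then $\gamma_i$ is unbroken from $x_i$ to $z_1$, so $x_i$, $z_1$ and $z$ lie on one geodesic segment in the ambient convex set. Hence $\xi(z_1)$ is a multiple of $p_i^-$. The incoming momenta at $z_1$ are not all proportional, so $\xi(z_1)=0$, that is, $z_1=z$. The same argument for the outgoing momenta at $z_N$ gives $z_N=z$. Since collisions are distinct events, $N=1$.
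\end{proof}

\subsection{Formulation and proof of the collision theorem}
\begin{thm}[Collision theorem for particles]\label{main}
Let $(M,g)$ be a smooth strongly causal spacetime and let $n\geq2$, $\mu\geq2$. Every point of $M$ has a neighbourhood $U$ such that every collision history of $n$ particles with mass ratio at most $\mu$ has fewer than $(8n\sqrt{\mu})^{n(n-1)/2}$ collisions in $U$. If $M$ is Minkowski space, or more generally a Hadamard spacetime, one can take $U=M$.
\end{thm}
\begin{proof}
Put $N_s:=(nk)^{s(s-1)/2}$. In the Hadamard case let $U=M$. Otherwise let $U$ be an $\eps$-small neighbourhood of the given point for which (\ref{anglehyp}) holds and Proposition \ref{rigid} applies with $N_0=N_n$. This choice depends on the particles only through $n$ and $\mu$.

We show by induction on $s\leq n$ that a word realised in $U$ whose support has at most $s$ elements has length less than $N_s$. By Remark \ref{sub} and $k\leq8\sqrt\mu$, the case $s=n$ proves the theorem. For $s=1$ the word is empty.

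Let $s\geq2$ and suppose that $w$ is a counterexample. Passing to a factor, we may assume that its length is exactly $N_s$. By the induction hypothesis its support $S$ has exactly $s$ elements. If a factor of $w$ does not connect $S$, then $S$ splits into two nonempty parts such that each letter of the factor lies in one of them. By Remark \ref{sub} and the induction hypothesis, such a factor has length less than $2N_{s-1}$. Since
\[
N_s=(nk)^{s-1}N_{s-1}\geq(sk)^{s-2}\cdot2N_{s-1},
\]
the word $w$ is a concatenation of $(sk)^{s-2}$ factors which connect $S$. Corollary \ref{many} gives $w\preceq S$. Then Proposition \ref{rigid} gives $N_s=1$, a contradiction.
\end{proof}

Taking a finite cover, we obtain the following.

\begin{cor}[Compact regions]
For every compact set $\mathcal K\subseteq M$, the number of collisions in $\mathcal K$ is bounded in terms of $(M,g)$, $\mathcal K$, $n$ and $\mu$ only. \qed
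\end{cor}

\begin{ex}[The assumptions on the masses]\label{masses}
In the Minkowski plane, place a massless particle between two massive ones, and let each collision reverse the spatial momenta in the centre of momentum frame. After each collision the massless particle heads for the other massive particle and catches up with it. So the number of collisions is unbounded, and massive and massless particles cannot be mixed in Theorem \ref{main}.

Next take three particles on a line with masses $m,1,m$. The Newtonian system is a billiard in a wedge of angle $\arccos\frac m{m+1}$, cf.\ \cite{Red04}. It has trajectories with a number of collisions of order $\sqrt m$, all binary and transversal. These persist in the relativistic system at low speed. So the bound has to depend on $\mu$.
\end{ex}

\section{Semi-dispersing billiards}
We now consider one particle among obstacles. We work in a chart with $o=0$, and $|\cdot|$ denotes its Euclidean norm. We take $V$ inside the chart and let $V_0$ be a closed coordinate ball. Remark \ref{conventions} remains valid with this norm.

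\subsection{Obstacles and trajectories}
\begin{defin}[Assumptions on the obstacles]\label{obstacles}
Let $B_1,\dots,B_q\subseteq M$ be closed.
\begin{itemize}
\item[(i)] They are semi-dispersing at $o$ if $o$ has a convex neighbourhood $V$ such that, for each $i$, every causal geodesic segment in $V$ with endpoints in $B_i$ lies in $B_i$.
\item[(ii)] They form a timelike corner at $o$ if there are $r>0$, a future-directed timelike vector $v_+$ and a past-directed timelike vector $v_-$ at $o$ such that, for each $i$,
\[
x+s(v_\pm+w)\in B_i\qquad\text{whenever } x\in B_i,\ |x|\leq r,\ 0\leq s\leq r,\ |w|\leq r .
\]
\end{itemize}
\end{defin}
A vector $\nu$ at $x\in B_i$ is an \emph{outward normal} of $B_i$ if $g(\nu,\chi'(0))\leq0$ for every $C^1$ curve $\chi:[0,1]\to B_i$ starting at $x$.

\begin{defin}[Billiard trajectory]
A billiard trajectory is a future-directed causal broken geodesic $\gamma$ on a compact interval, with affinely parametrised pieces, whose breaks $\lambda_1<\dots<\lambda_N$ obey the following law. For each $j$ there is an obstacle $B_{i_j}$ containing $\gamma(\lambda_j)$ such that
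\[
\nu_j:=\gamma'(\lambda_j+)-\gamma'(\lambda_j-)
\]
is a nonzero outward normal of $B_{i_j}$, and $\|\gamma'(\lambda_j+)\|=\|\gamma'(\lambda_j-)\|$. We call $\lambda_j$ a reflection at $B_{i_j}$.
\end{defin}
At a smooth timelike wall this is the usual mirror law.

From now on the obstacles satisfy Definition \ref{obstacles}, and $U$ is $\eps$-small. Constants, and the smallness of $\eps$, may also depend on $v_\pm$ and $r$. They do not otherwise depend on the obstacles. Vectors at different points are added, and derivatives are taken, in the chart.

\begin{lem}[Sums of normals are spacelike]\label{cone}
There is $\kappa>0$ with the following property. If $\nu$ is a finite sum of outward normals at points of $U$, and $\Phi$ is the sum of their norms, then $g_x(\nu,\nu)\geq\kappa\Phi^2$ for all $x\in U$.
\end{lem}
\begin{proof}
An outward normal $\nu'$ at $x\in U$ satisfies $g_x(\nu',v_\pm+w)\leq0$ for all $|w|\leq r$. Hence $g_x(\nu',v_\pm)\leq-2\kappa_0|\nu'|$ for a constant $\kappa_0>0$, and $g_o(\nu',v_\pm)\leq-\kappa_0|\nu'|$ if $\eps$ is small. So for $\Phi>0$ the vector $\nu/\Phi$ lies in the compact set
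\[
\{u : |u|\leq1,\ g_o(u,v_+)\leq-\kappa_0,\ g_o(u,v_-)\leq-\kappa_0\}.
\]
The products of a causal vector with $v_+$ and $v_-$ have opposite signs. Thus this set consists of nonzero spacelike vectors, and the claim follows by compactness.
\end{proof}

\begin{lem}[Bounding the jumps]\label{jumps}
Let $\gamma$ be a billiard trajectory in $U$ and let $c$ be a parameter which is not a reflection. Let $L$ be a piecewise $C^1$ vector field along $\gamma$ for $\lambda\geq c$, with $|L'|\leq C|\gamma'||L|$ between reflections. Suppose that at each reflection $L$ jumps by a nonnegative multiple of $\nu_j$ and $g(L,L)$ does not increase. If $\Phi$ is the sum of the norms of the jumps, then
\[
\Phi+\sup|L|\leq C|L(c)| .
\]
\end{lem}
\begin{proof}
Put $L_0:=|L(c)|$. Since $\gamma$ has length at most $\eps$, we have $\sup|L|\leq L_0+\Phi+C\eps\sup|L|$, so $\sup|L|\leq2(L_0+\Phi)$. The final value of $L$ is $\nu+X$, where $\nu$ is the sum of the jumps and $|X|\leq C(L_0+\eps\Phi)$. Between reflections the derivative of $g(L,L)$ is at most $C|\gamma'||L|^2$. Together with Lemma \ref{cone} this gives
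\[
\kappa\Phi^2-C|X|(\Phi+|X|)\leq g(\nu+X,\nu+X)\leq CL_0^2+C\eps(L_0+\Phi)^2 .
\]
Thus $\kappa\Phi^2\leq C(L_0+\eps\Phi)(L_0+\Phi)$, which implies $\Phi\leq CL_0$ for small $\eps$.
\end{proof}

Reversing both the parameter and the time orientation preserves all assumptions and the vectors $\nu_j$. So the lemma also holds towards the past. Applying it in both directions to $L=\gamma'$, we see that all values of $|\gamma'|$ are comparable. After rescaling the parameter we may therefore assume
\begin{equation}\label{speed}
|\gamma'|\asymp1,\qquad\sum_j|\nu_j|\leq C,
\end{equation}
and then the parameter interval has length at most $C\eps$.

The next lemma says that a stretch of the trajectory which visits all obstacles twice controls the whole trajectory. The field $L$ in its proof is a curved version of the monotone quantity used for hard balls in \cite{Vas79,Ill89}.

\begin{lem}[Two rounds control all reflections]\label{rounds}
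Let $\gamma$ be a billiard trajectory in $U$ satisfying (\ref{speed}). Let $a<c<b$ be parameters, where $c$ is not a reflection. Suppose that every obstacle at which $\gamma$ reflects has a reflection in $[a,c]$ and one in $[c,b]$. Then
\[
\sum_{j=1}^N|\lambda_j-c|\,|\nu_j|\leq CW,\qquad\text{where}\quad W:=\sum_{a\leq\lambda_j\leq b}\min\{\lambda_j-a,b-\lambda_j\}\,|\nu_j| .
\]
\end{lem}
\begin{proof}
Let $B_i$ be one of these obstacles, with reflections $a'\in[a,c]$ and $b'\in[c,b]$. Let $\chi:[a',b']\to U$ be the geodesic from $\gamma(a')$ to $\gamma(b')$. It is causal, so it lies in $B_i$, and $|\chi'|\leq C$ by (\ref{speed}). The difference $\eta:=\gamma-\chi$ vanishes at $a'$ and $b'$. By the geodesic equation,
\[
\eta''=\sum_{a'<\lambda_j<b'}\nu_j\,\delta_{\lambda_j}+f,\qquad|f|\leq C(|\eta|+|\eta'|).
\]
The Dirichlet Green function $G$ of $[a',b']$ satisfies $\int|\partial_\lambda G(\lambda,s)|\,d\lambda\leq2\min\{s-a',b'-s\}$. Hence $\int|\eta'|\leq2W+C\eps\int|f|$. Since $\sup|\eta|\leq\int|\eta'|$, the last term can be absorbed, and we get $|\gamma(c)-\chi(c)|\leq4W$.

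Now put
\[
z:=\gamma(c)+\frac{4W}r\,v_- .
\]
Then $z=\chi(c)+\frac{4W}r(v_-+w)$ with $|w|\leq r$. As $W\leq C\eps$, the corner condition shows that $z\in B_i$. The point $z$ does not depend on $i$, so it lies in every obstacle at which $\gamma$ reflects. For small $\eps$ it also lies in $V_0$, and in the causal past of $\gamma(c)$ within $V$. So for $\lambda_j>c$ the geodesic from $\gamma(\lambda_j)$ to $z$ is causal and lies in $B_{i_j}$. Its initial velocity is $-\xi_z$, whence $g(\nu_j,\xi_z)\geq0$.

For $\lambda\geq c$ consider
\[
L(\lambda):=(\lambda-c)\gamma'(\lambda)-\xi_z(\gamma(\lambda)).
\]
Between reflections its covariant derivative is $-E_z\gamma'$. Since $\gamma'\wedge\xi_z=-\gamma'\wedge L$, estimate (\ref{Eest}) gives $|L'|\leq C|\gamma'||L|$. At $\lambda_j$ the field jumps by $(\lambda_j-c)\nu_j$. By the reflection law $\nu_j$ is orthogonal to $\gamma'(\lambda_j+)+\gamma'(\lambda_j-)$. So $g(L,L)$ jumps by $-2(\lambda_j-c)g(\nu_j,\xi_z)\leq0$. Lemma \ref{jumps} now yields
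\[
\sum_{\lambda_j>c}(\lambda_j-c)|\nu_j|\leq C|\xi_z(\gamma(c))|\leq CW .
\]
The reflections before $c$ are treated in the same way, using $v_+$.
\end{proof}

\subsection{Formulation and proof of the billiard theorem}
\begin{thm}[Collision theorem for billiards]\label{billiard}
Let $B_1,\dots,B_q$ be closed subsets of a smooth strongly causal spacetime which are semi-dispersing and form a timelike corner at $o$. There are a neighbourhood $U$ of $o$ and a constant $K$, depending only on $(M,g)$, the chart, $V$, $v_\pm$ and $r$, such that every billiard trajectory in $U$ has fewer than $K^q$ reflections.

If $M$ is Minkowski space with a linear chart, and Definition \ref{obstacles} holds with $V=M$ and for all $x\in B_i$ and $s\geq0$, one can take $U=M$.
\end{thm}
\begin{proof}
Let $C_2$ be the constant of Lemma \ref{rounds} and let $K>2C_2+2$ be an even integer. We show by induction on $h$ that a trajectory in $U$ which reflects at no more than $h$ obstacles has fewer than $K^h$ reflections. This is clear for $h=0$.

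Suppose that it holds for $h-1$ and that $\gamma$ is a counterexample for $h$. Then any $K^{h-1}$ consecutive reflections involve all $h$ obstacles. Hence we find $K/2$ disjoint intervals $[a_l,b_l]$, with points $c_l\in(a_l,b_l)$, to which Lemma \ref{rounds} applies. Let $W_l$ be the corresponding sums. They are positive by that lemma. Choose $l$ with $W_l$ minimal. For $l'\neq l$ the point $c_l$ lies outside $[a_{l'},b_{l'}]$, so $|\lambda-c_l|\geq\min\{\lambda-a_{l'},b_{l'}-\lambda\}$ on this interval. Therefore
\[
\Big(\frac K2-1\Big)W_l\leq\sum_{l'\neq l}W_{l'}\leq\sum_j|\lambda_j-c_l|\,|\nu_j|\leq C_2W_l ,
\]
contradicting the choice of $K$.

In the Minkowski case $g$ is constant, both fields $L$ are constant between reflections, and $f=0$. All error terms vanish, and the corner condition applies without restriction. So the smallness of $U$ is never used.
\end{proof}

\begin{prop}[The corner condition is necessary]\label{necessary}
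Suppose that $B_i=\{f_i\leq0\}$ near $o$, where the $f_i$ are smooth and vanish at $o$, and their gradients at $o$ are spacelike and linearly independent. If the $B_i$ do not form a timelike corner at $o$, then every neighbourhood of $o$ contains timelike billiard trajectories in $\bigcap_i\{f_i\geq0\}$ with arbitrarily many reflections.
\end{prop}
\begin{proof}
Consider the nonempty open cone $\Omega:=\{v\in T_oM: df_i(v)>0\text{ for all }i\}$. If it contained timelike vectors of both time orientations, their negatives would satisfy Definition \ref{obstacles}(ii) for small $r$. So we may assume that $\Omega$, and hence $\overline\Omega$, contains no future-directed timelike vector.

Consider the billiard in $\overline\Omega$ for the flat metric $g_o$. Reflections in its faces preserve the future timelike cone, and no future-directed timelike ray stays in $\overline\Omega$. So a timelike trajectory keeps reflecting unless it meets two faces at once. Fix its initial velocity. By unfolding, the starting points for which it meets two faces at once lie in countably many hyperplanes. Thus some trajectory has infinitely many reflections, all transversal and in the interiors of faces.

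As $s\to0$, the metrics with coefficients $g_{\alpha\beta}(sx)$ and the functions $f_i(sx)/s$ converge smoothly on compact sets to $g_o$ and $df_i|_o$. By the implicit function theorem, any finite part of the flat trajectory persists for small $s$. Scaling back gives the claim.
\end{proof}

So for smooth, transversal, timelike and semi-dispersing walls, the number of reflections is bounded near $o$ if and only if the corner is timelike. Some convexity is needed as well.

\begin{ex}[An accelerating wall]
In the Minkowski plane with coordinates $(t,x)$, the obstacle $\{x\leq\sqrt{1+t^2}\}$ satisfies the corner condition at each boundary point, but it is not semi-dispersing. For every $h>0$ the polygon with vertices $(\sinh jh,\cosh jh)$, $j\in\mathbb Z$, obeys the reflection law. As $h\to0$, the number of its reflections near $(0,1)$ tends to infinity.
\end{ex}

\end{document}
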